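\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{Bi-Hamiltonian string backgrounds and their dual nonlocal brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gershun proposed to select integrable backgrounds of the closed string by asking for a second, nonlocal Poisson bracket in which the world-sheet momentum generates the time evolution. We find all backgrounds that pass this test with a weakly nonlocal bracket whose coefficients are differential polynomials. The metric may have any signature and the $B$-field is arbitrary. A dual bracket exists if and only if the metric is locally naturally reductive with structure form $T$, the form $h=\frac12dB$ is invariant, and both $T+h$ and $T-h$ define Lie brackets. The dual bracket is written explicitly in terms of Killing vectors. It is compatible with the canonical bracket, and the string equations have a Lax pair in a pencil of Lie algebras. For $B=0$ all Riemannian and Lorentzian solutions are listed. Constant curvature, time-dependent and constant metrics are treated as examples.
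\end{abstract}

\section{Introduction}

Since the work of Magri \cite{Mag}, a second Hamiltonian structure has served as a standard sign of integrability. Gershun \cite{Ger} applied this idea to the closed string in a background gravity field. Let $H_1$ be the world-sheet energy, $H_2$ the world-sheet momentum and $\{\,,\}_1$ the canonical Poisson bracket (PB).

\head{Definition 1.} A PB $\{\,,\}_2$ is \emph{dual} to $\{\,,\}_1$ if the phase space fields $u$ obey the bi-Hamiltonity condition
\begin{equation}\label{bih}
\dot u=\{u,H_1\}_1=\{u,H_2\}_2 .
\end{equation}
The two brackets are \emph{compatible} if all their linear combinations are PB.

\medskip
The integrability condition of \cite{Ger} is that (\ref{bih}) should hold together with the Jacobi identity for a nonlocal bracket $\{\,,\}_2$. In that paper (\ref{bih}) was solved for special forms of the bracket. The Jacobi identity was left as a nonlocal equation of WDVV type, with a particular solution in which the coordinates are replaced by matrices. It remained open which backgrounds satisfy the condition.

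Second Hamiltonian structures are known for individual models. Mokhov posed the problem of finding them for sigma models in light-cone variables \cite{Mok}, and two-component examples were found by Meshkov \cite{Mes}. Brunelli, Constandache and Das \cite{BCD} gave a bracket of currents obeying (\ref{bih}) for the principal chiral model. Mikhailov \cite{Mik} studied the bi-Hamiltonian structure of strings on spheres and on $AdS_5\times S^5$. More is known about Lax pairs. They exist for symmetric spaces \cite{EF}, also with certain $B$-fields \cite{Wul}, for the squashed three-sphere \cite{Che}, and for $T^{1,1}$ with a tuned $B$-field \cite{ABL}. General equations for a Lax pair were written in \cite{Moh}. We know of no earlier necessary and sufficient condition for the existence of a dual bracket.

Here we obtain such a condition. Write $g=\la\,,\ra$ for the metric, $\nabla$ for its Levi-Civita connection and $R$ for its curvature. A three-form $A$ defines a product of vectors by $\la[X,Y]_A,Z\ra=A(X,Y,Z)$.

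\head{Definition 2.} The metric is (locally) \emph{naturally reductive} with structure form $T$ if $T$ is a three-form and the connection
\begin{equation}\label{D}
D_XY=\nabla_XY-[X,Y]_T
\end{equation}
satisfies $DT=0$ and $DR=0$.

\medskip
Put $h=\frac12dB$. We prove that a weakly nonlocal dual PB exists exactly when there is a structure form $T$ such that $Dh=0$ and both products $[\,,]_{T+h}$ and $[\,,]_{T-h}$ satisfy the Jacobi identity. No symmetry of the background is assumed. The order of the bracket and the finite number of its nonlocal terms are arbitrary. All statements are local in space-time.

The paper is arranged as follows. Section 2 recalls the nonlocal brackets and fixes the meaning of their Jacobi identity. Section 3 proves the criterion, the compatibility of the two brackets and the Lax representation. Section 4 lists the solutions without $B$-field. Section 5 treats constant backgrounds.

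\section{Weakly nonlocal brackets}

Terms with $\partial^{-1}$, where $\partial=d/d\sigma$, were added to the brackets of hydrodynamical type by Mokhov and Ferapontov \cite{MF,Fer}. Terms of this kind built from isometries appear in \cite{Fer}. The general weakly nonlocal class is due to Maltsev and Novikov \cite{MN}. We need it for fields $u=(x^a,v^a)$, $a=1,\dots,n$, with $x$ in a coordinate ball around a point $o$.

Let $\mathcal A$ be the algebra of polynomials in $v,x',v',x'',\dots$ whose coefficients are smooth functions of $x$. Put $\deg x=0$ and $\deg v=\deg\partial=1$. A vector field $S=(S^x,S^v)$ with components in $\mathcal A$ has degree $d$ if $\deg S^x=d$ and $\deg S^v=d+1$. Thus $d\ge-1$. We write $\partial_Y$ for the derivative along a vector field $Y$, put $[Y,Z]=\partial_YZ-\partial_ZY$, and denote the pairing with a covector by a dot.

\head{Definition 3.} A \emph{weakly nonlocal bracket} is an expression
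\begin{equation}\label{wnl}
\{u^A(\sigma),u^B(\sigma')\}=L^{AB}\delta(\sigma-\sigma')+\eta^{ij}S_i^A(\sigma)S_j^B(\sigma')\,\nu(\sigma'-\sigma).
\end{equation}
Here $\nu$ is the kernel of $\partial^{-1}$, $L$ is a skew-adjoint differential operator over $\mathcal A$, the $S_i$ are finitely many vector fields over $\mathcal A$, and $\eta$ is a constant symmetric matrix.

\medskip
Splitting the $S_i$ into components, we may take them homogeneous and linearly independent over $\mathbb R$. We call $t=\eta^{ij}S_i\otimes_{\mathbb R}S_j$ the \emph{tail}. The bracket acts on a covector $\alpha$ by
\[
P\alpha=L\alpha-\eta^{ij}S_i\varphi_j^\alpha,\qquad(\varphi_j^\alpha)'=S_j\cdot\alpha .
\]
It is a finite sum of homogeneous parts $P_d$. The $xx$, $xv$ and $vv$ blocks of $P_d$ have degrees $d-1$, $d$ and $d+1$, and its tail $t_d$ has total degree $d$.

We treat $\partial^{-1}$ formally, as is customary (compare \cite{DSK,CLV}). The covectors, their derivatives and the $\varphi$'s are independent variables, and $\equiv$ denotes equality up to a total derivative of a multilinear expression in these variables over $\mathcal A$. The derivative of $\alpha\cdot P\beta$ along $Y$ is
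\[
P_Y(\alpha,\beta)=\alpha\cdot(\partial_YL)\beta-\eta^{ij}(\partial_YS_i\cdot\alpha)\varphi^\beta_j+\eta^{ij}(\partial_YS_i\cdot\beta)\varphi_j^\alpha .
\]
The Lie derivative of $P$ and the Jacobi identity are
\begin{gather}
(\Lie_YP)(\alpha,\beta)=P_Y(\alpha,\beta)-\alpha\cdot\partial_{P\beta}Y+\beta\cdot\partial_{P\alpha}Y,\label{lie}\\
J(P):=\cyc P_{P\alpha_3}(\alpha_1,\alpha_2)\equiv0 .\label{jac}
\end{gather}
Remark 1 below explains what (\ref{jac}) gives for periodic fields.

\head{Lemma.} {\it
{\rm(a)} Let $Y^j$ be vector fields, and suppose that $(Y^j\cdot\alpha)\varphi_j^\beta-(Y^j\cdot\beta)\varphi_j^\alpha$ plus terms without $\varphi$ is $\equiv0$. Then $Y^j=c^{ij}S_i$ with a constant antisymmetric matrix $c$.

{\rm(b)} Suppose that a trilinear expression contains no derivatives of the covectors and no term cubic in the $\varphi$'s. If it is $\equiv0$, then it equals $\partial(c^{ijk}\varphi_i^{\alpha_1}\varphi_j^{\alpha_2}\varphi_k^{\alpha_3})$ with constant $c^{ijk}$.}

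\step{Proof.} If $\alpha^{(m)}$, $m\ge0$, is the highest derivative of $\alpha$ in an expression $\Theta$, then $\partial\Theta$ contains $\alpha^{(m+1)}$. So in (b) the primitive contains only the $\varphi$'s. Its coefficients are constant because the cubic term is absent.

In (a) apply the same argument to the coefficient of $\varphi_j^\beta$ in the primitive. This coefficient must be $c^{ij}\varphi_i^\alpha$ with constant $c^{ij}$, so $Y^j=c^{ij}S_i$. The coefficient of $\varphi_i^\alpha$ gives in the same way $-Y^i=c^{ij}S_j$. \hfill$\square$

\section{Closed string in gravity and $B$-field backgrounds}

We use the velocity $v$ in place of the momentum $p_a=g_{ab}v^b+B_{ab}x'^b$. Variations are written as covariant pairs $(\delta x,\nabla v)$, where $\nabla v=\delta v+\Gamma(\delta x,v)$. A covector is a pair of vectors $\alpha=(a,\xi)$, with the pairing $\la a,\delta x\ra+\la\xi,\nabla v\ra$. The Hamiltonians and their gradients are
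\begin{align*}
H_1&=\tfrac12\int\big(\la v,v\ra+\la x',x'\ra\big)d\sigma,&\delta H_1&=(-\nabla_\sigma x',\,v),\\
H_2&=\int\la v,x'\ra\,d\sigma,&\delta H_2&=(-\nabla_\sigma v,\,x').
\end{align*}
The canonical PB and the equations of motion take the form
\begin{equation}\label{eom}
P_{\rm can}\alpha=\big(\xi,\,-a-2[x',\xi]_h\big),\qquad
\dot u=E:=P_{\rm can}\delta H_1=\big(v,\ \nabla_\sigma x'+2[v,x']_h\big).
\end{equation}
For a bracket (\ref{wnl}), condition (\ref{bih}) means that
\begin{equation}\label{dual}
S_i\cdot\delta H_2=f_i',\quad f_i\in\mathcal A,\qquad E=L\,\delta H_2-\eta^{ij}S_if_j .
\end{equation}
We fix the integration constants by requiring the $f_i$ to vanish on the constant field $x=o$, $v=0$.

The solution is built from linearly independent Killing fields $K_i$ and a nondegenerate matrix $\eta$, which raises indices. We put $F_i(X,Y)=\la\nabla_XK_i,Y\ra$ and require
\begin{equation}\label{kill}
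\la K^i,X\ra K_i=X,\qquad\la K^i,X\ra F_i(Y,Z)=T(X,Y,Z).
\end{equation}

\head{Proposition 1.} {\it For a metric of any signature and any $B$-field, the following are equivalent near $o$.

{\rm(i)} The string has a weakly nonlocal dual PB.

{\rm(ii)} The metric is naturally reductive with a structure form $T$ such that $Dh=0$ and both $[\,,]_{T+h}$ and $[\,,]_{T-h}$ are Lie brackets.

For each such $T$ there is a Lie algebra $\mathfrak g$ of Killing fields $K_i$ preserving $h$, with an invariant form $\eta$, for which (\ref{kill}) holds. The operator
\begin{equation}\label{PT}
P_T\,\alpha=-\varphi^i\,(K_i,\nabla_vK_i)+\big(0,\ D_\sigma\xi+2[v,\xi]_h\big),\qquad
\varphi_i'=\la a,K_i\ra+F_i(v,\xi),
\end{equation}
is a dual PB and depends only on $T$. Every weakly nonlocal dual PB equals $P_T$ plus terms of positive degree, for a unique such $T$.}

\medskip
In particular, the dual bracket of the coordinates is
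\begin{equation}\label{xx}
\{x^a(\sigma),x^b(\sigma')\}_2=\eta^{ij}K_i^a(x(\sigma))\,K_j^b(x(\sigma'))\,\nu(\sigma'-\sigma).
\end{equation}

For the proof, define for three-forms $A$ and $C$
\[
(A\circ C)(W,X,Y,Z)=\sum_{{\rm cyc}\,X,Y,Z}\la[W,X]_A,[Y,Z]_C\ra .
\]
The tensor $A\circ A$ is a four-form, and it vanishes exactly when $[\,,]_A$ is a Lie bracket. By (\ref{D}) and antisymmetrization,
\begin{equation}\label{dA}
DA=0\quad\Longrightarrow\quad\nabla A=-T\circ A,\qquad dA=-2(T\circ A+A\circ T).
\end{equation}
Since $dh=0$, the condition $Dh=0$ therefore implies
\begin{equation}\label{pm}
(T\pm h)\circ(T\pm h)=T\circ T+h\circ h .
\end{equation}

\step{Proof of Proposition 1.} Let $P$ be a weakly nonlocal dual PB. Steps 1--4 determine its lowest homogeneous part, and Step 5 proves the converse.

\step{Step 1. The tail is invariant.} Put $\gamma=\delta H_2$ and $\varphi_i^\gamma=f_i$. Differentiating (\ref{dual}) and integrating by parts gives
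\[
\alpha\cdot\partial_YE\equiv P_Y(\alpha,\gamma)-P\alpha\cdot\partial_Y\gamma .
\]
Since $\gamma$ is a gradient, $Z\cdot\partial_Y\gamma\equiv Y\cdot\partial_Z\gamma$. Hence (\ref{jac}) for the triple $\alpha,\beta,\gamma$ becomes $(\Lie_EP)(\alpha,\beta)\equiv0$. By (\ref{lie}) this expression has the form in part (a) of the Lemma, with $Y^j=-\eta^{ij}[E,S_i]$. The antisymmetry of $c$ says that $\ad_E=[E,\cdot\,]$ annihilates $t$. As $E$ has degree one, we may separate degrees here and in (\ref{dual}):
\begin{equation}\label{hom}
(\ad_E\otimes1+1\otimes\ad_E)\,t_d=0,\qquad P_d\,\delta H_2=\delta_{d0}\,E .
\end{equation}

Let $V$ be the smallest space of vector fields with $t_d\in V\otimes V$. It is graded, and $t_d$ defines a nondegenerate form on $V$ which pairs $V_k$ with $V_{d-k}$. By (\ref{hom}), $\ad_E$ preserves $V$, is skew for this form, and maps $V_k$ to $V_{k+1}$.

\step{Step 2. The lowest part of the tail consists of Killing fields.} We use three facts about fields in the span of the $S_i$. In checking them we use coordinate components, and a subscript $\tau$ denotes $\partial_E$.

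(A) A field of degree $-1$ is $Z=(0,W(x))$, and $[E,Z]^x=-W$. So $\ad_E$ is injective in degree $-1$. Also $Z\cdot\delta H_2=\la W,x'\ra=f'$, so $W$ is the gradient of a function $f(x)$.

(B) Let $S=(K(x),w)$ have degree $0$ and commute with $E$. Then $w=K_\tau$, so $S$ is the lift of $K$, with covariant form $(K,\nabla_vK)$. Now
\[
S\cdot\delta H_2\equiv\la\nabla_{x'}K,v\ra+\la\nabla_vK,x'\ra .
\]
The right side contains neither $v'$ nor $x''$, so it is a total derivative only if it vanishes. Thus $K$ is a Killing field. Then $[E,S]=0$ says that $\Lie_Kh=0$.

(C) Let $Z=(K(x),w)$ have degree $0$, and suppose that $S=[E,Z]=(y,z)$ commutes with $E$. We claim that $S=0$. We have $y=K_\tau-w=M_1(x)v+M_2(x)x'$ for some matrices $M_1,M_2$. Modulo terms free of $v'$ and $x''$ we have $K_{\tau\tau}=K''$, and therefore $z=w_\tau-K''=-y_\tau$. Modulo the same terms,
\[
0=[E,S]^x=y_\tau-z=2(M_1x''+M_2v').
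\]
Hence $y=0$, and then $z=y_\tau=0$.

Suppose that $d\le-2$. Then $P_d$ has no local part and $V=V_{-1}$. By (A) we get $V=0$, so $P_d=0$.

Suppose that $d=-1$. Then $V=V_{-1}\oplus V_0$, and the summands have equal dimension. So $\ad_E$ maps $V_{-1}$ onto $V_0$ and kills $V_0$. By (A) and (B), a basis of $V_0$ consists of lifts of Killing fields $K_k$ which are gradients. They are therefore parallel, and so independent at every point. The $x$-component of $P_{-1}\delta H_2=0$ reads $\sum_kf_kK_k=0$, where the $f_k$ are the potentials of the dual basis of $V_{-1}$. Hence all $f_k$ vanish and $V=0$. The local part of $P_{-1}$ is a matrix $b(x)$ in the $vv$ block, and $b\,x'=0$. So $P_{-1}=0$.

Suppose that $d=0$. Then $V=V_{-1}\oplus V_0\oplus V_1$. Since $\ad_E$ is skew and injective on $V_{-1}$, it maps $V_0$ onto $V_1$. It kills $V_1$, so (C) gives $V_1=0$, and hence $V_{-1}=0$. Now $\ad_E$ kills $V=V_0$. By (B), $V$ has a basis $S_i=(K_i,\nabla_vK_i)$, where the $K_i$ are Killing fields preserving $h$. From now on the indices $i,j,k$ refer to this basis, and $t_0=\eta^{ij}S_i\otimes S_j$ with $\eta$ nondegenerate.

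Thus $P=P_0+P_1+\cdots$. Extend the grading by $\deg a=1$, $\deg\xi=0$, and give each $\varphi$ the degree of its vector field. The lowest homogeneous part of (\ref{jac}) is then $J(P_0)\equiv0$. So $P_0$ is itself a dual PB.

\step{Step 3. The local part of $P_0$.} The Killing equation gives
\begin{equation}\label{prim}
S_i\cdot\delta H_2=-\la K_i,v\ra',\qquad S_i\cdot\delta H_1=-\la K_i,x'\ra'.
\end{equation}
The local part of $P_0$ has no $xx$ block, and its $xv$ block is a matrix $M(x)$. The first component of $P_0\delta H_2=E$ is $Mx'+\la K^i,v\ra K_i=v$. So $M=0$ and the first equation of (\ref{kill}) holds. Define $T$ by the second equation. The covariant derivative of the first equation shows that $T$ is totally antisymmetric.

The tail contributes $\la K^i,v\ra\nabla_vK_i=[v,v]_T=0$ to the second component of $P_0\delta H_2$. So the local part is $\alpha\mapsto(0,\Omega\xi)$, where $\Omega$ is skew-adjoint of degree one and $\Omega x'=\nabla_\sigma x'+2[v,x']_h$. This fixes the derivative term of $\Omega$ and the term linear in $v$. The term linear in $x'$ is skew and annihilates $x'$. Hence
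\begin{equation}\label{Om}
\Omega\xi=\nabla_\sigma\xi+[x',\xi]_C+2[v,\xi]_h
\end{equation}
for some three-form $C$. Conversely, (\ref{kill}) and (\ref{Om}) imply (\ref{dual}).

\step{Step 4. The Jacobi identity.} Write $\varphi^i_m$ for the variables belonging to $\alpha_m=(a_m,\xi_m)$. The terms of $J(P_0)$ fall into three groups.

The terms quadratic in the tail give $-\cyc([S_i,S_j]\cdot\alpha_1)\varphi_2^i\varphi_3^j$.

By (\ref{lie}), the terms bilinear in the tail and in any local skew-adjoint operator $\Pi$ add up to
\begin{equation}\label{mixed}
-\cyc(\Lie_{\varphi_3^iS_i}\Pi)(\alpha_1,\alpha_2),
\end{equation}
where $\varphi_3^i$ is regarded as a given function of $\sigma$. The field $\varphi^iS_i$ generates a $\sigma$-dependent isometry. Under it $v$, $a$ and $\xi$ move as vectors, while $x'$ and $\nabla_\sigma\xi$ acquire the extra terms $(\varphi^i)'K_i$ and $(\varphi^i)'\nabla_\xi K_i$. Therefore
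\[
-(\Lie_{\varphi^iS_i}\Omega)(\alpha_1,\alpha_2)=(\varphi^i)'\big(F_i(\xi_1,\xi_2)+C(K_i,\xi_1,\xi_2)\big)+\varphi^i(\Lie_{K_i}C)(x',\xi_1,\xi_2).
\]

The terms quadratic in $\Omega$ come only from its dependence on $v$. They equal $-2\cyc h(\Omega\xi_3,\xi_1,\xi_2)$. We integrate them by parts, using the connection $\nabla^C_X=\nabla_X+[X,\cdot\,]_C$. Altogether,
\begin{align}
J(P_0)\equiv{}&\cyc\Big\{-([S_i,S_j]\cdot\alpha_1)\varphi_2^i\varphi_3^j+\varphi_3^i(\Lie_{K_i}C)(x',\xi_1,\xi_2)\nonumber\\
&\qquad+\big(\la a_3,K^i\ra+F^i(v,\xi_3)\big)\big(F_i(\xi_1,\xi_2)+C(K_i,\xi_1,\xi_2)\big)\Big\}\nonumber\\
&+2(\nabla^C_{x'}h)(\xi_1,\xi_2,\xi_3)-4(h\circ h)(v,\xi_1,\xi_2,\xi_3).\label{J}
\end{align}

The right side contains no derivatives of the covectors, so by part (b) of the Lemma it equals $\partial(c\,\varphi_1\varphi_2\varphi_3)$. Compare the coefficients of $\varphi_2\varphi_3$. They show that $c$ is antisymmetric in its last two indices, and that it vanishes unless both of them refer to $V$. The same holds for the other two pairs of indices. Hence
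\begin{equation}\label{c}
[S_j,S_k]=-c_{ijk}S^i,\qquad c_{ijk}\ \text{constant and totally antisymmetric}.
\end{equation}
So the $K_i$ span a Lie algebra $\mathfrak g$ with invariant form $\eta$, and $T$ is $\mathfrak g$-invariant. The remaining terms of (\ref{J}) must vanish. The term containing $a_3$ is $(T+C)(a_3,\xi_1,\xi_2)$, so $C=-T$. Thus $\nabla^C=D$ and $P_0$ has the form (\ref{PT}).

Fix a point and a vector $X$ there. Consider the Killing field $K_X=\la K^i,X\ra K_i$, with the coefficients frozen at that point. By (\ref{kill}) it has the value $X$ and the covariant derivative $[X,\cdot\,]_T$ there. Hence $\Lie_{K_X}=D_X$ at that point, and every $\mathfrak g$-invariant tensor is $D$-parallel. In particular $DT=DR=Dh=0$.

It remains to compute the terms of (\ref{J}) that contain $v$. For a Killing field, $(\nabla_WF_i)(Y,Z)=\la R(W,K_i)Y,Z\ra$. Differentiating the second equation of (\ref{kill}) gives
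\begin{equation}\label{FF}
(\nabla_WT)(X,Y,Z)=F^i(W,X)F_i(Y,Z)+\la R(W,X)Y,Z\ra .
\end{equation}
By the Bianchi identity and (\ref{dA}), the cyclic sum of $F^i(W,X)F_i(Y,Z)$ over $X,Y,Z$ equals $3\nabla T=-3\,T\circ T$. Since $F^i(v,\xi)K_i=[v,\xi]_T$, the term with $C$ adds $-T\circ T$. We have shown that (\ref{c}) and $C=-T$ imply
\begin{equation}\label{Jfin}
J(P_0)\equiv-4\,(T\circ T+h\circ h)(v,\xi_1,\xi_2,\xi_3).
\end{equation}
By the Lemma and (\ref{pm}), the Jacobi identity holds exactly when both $T+h$ and $T-h$ define Lie brackets. This proves that (i) implies (ii).

\step{Step 5. Construction of the Killing fields.} Assume (ii), and write $T_X=[X,\cdot\,]_T$. The connection $D$ has torsion $-2T$ and curvature
\[
r(X,Y)=R(X,Y)-(\nabla_XT)_Y+(\nabla_YT)_X+[T_X,T_Y].
\]
Here $\nabla T=-T\circ T$ is a $D$-parallel four-form. So $Dr=0$, and $\la r(X,Y)Z,W\ra$ is symmetric under exchange of the two pairs.

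We use Nomizu's construction for connections with parallel torsion and curvature \cite[Ch.~X]{KN}. Let $\mathfrak m$ be the tangent space at $o$, and let $\mathfrak k$ be the span of the operators $r(X,Y)$ on $\mathfrak m$. Then $\mathfrak g=\mathfrak k\oplus\mathfrak m$ is a Lie algebra, with the commutator on $\mathfrak k$ and
\begin{equation}\label{nom}
[\kappa,X]=\kappa X,\qquad[X,Y]=2[X,Y]_T-r(X,Y).
\end{equation}
It acts faithfully and transitively near $o$, with isotropy algebra $\mathfrak k$, and it preserves all $D$-parallel tensors. The field generated by $X\in\mathfrak m$ has Lie derivative $D_X$ at $o$. In particular $\mathfrak g$ consists of Killing fields preserving $h$.

Following Kostant \cite{Kos}, put
\[
\eta|_{\mathfrak m}=g,\qquad\eta(\mathfrak k,\mathfrak m)=0,\qquad\eta(\kappa,r(X,Y))=-\la\kappa X,Y\ra .
\]
The pair symmetry of $r$ makes $\eta$ well defined and symmetric, and the last formula shows that it is nondegenerate. It is $\mathfrak k$-invariant because $g$ and $r$ are. It is $\mathfrak m$-invariant because $T$ is a three-form and $\eta([X,Y],\kappa)=\la\kappa X,Y\ra$. Equations (\ref{kill}) hold at $o$ by construction, and everywhere by invariance. By Step 3 and (\ref{Jfin}), $P_T$ is a dual PB.

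Finally, a Killing field is determined by its value and its covariant derivative at $o$. So (\ref{kill}) and (\ref{FF}) show that $T$ and the tail determine each other. \hfill$\square$

\head{Remark 1.} On a closed string, $\partial^{-1}$ applies to functions of zero mean. The bracket (\ref{PT}) is therefore defined on $\mathfrak g$-invariant functionals, among them $H_1$ and $H_2$. For these the $\varphi_i$ are periodic, their integration constants drop out, and the bracket is again invariant. Total derivatives integrate to zero, so the Jacobi identity holds exactly.

On the line one may instead take $\nu=\frac12\,{\rm sgn}$ and arbitrary covectors of compact support. The total derivative in (\ref{J}) then leaves the boundary term
\[
\tfrac14\,c^{ijk}\int S_i\cdot\alpha_1\int S_j\cdot\alpha_2\int S_k\cdot\alpha_3 ,
\]
familiar from the exchange algebra of the chiral WZNW model \cite{Fad}. It vanishes on invariant functionals. It vanishes identically only for abelian $\mathfrak g$, and then the metric is flat.

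\head{Remark 2.} For $n\le4$ every three-form $A$ has $A\circ A=0$. For $n\le3$ there are no four-forms. For $n=4$ the form $A$ is annihilated by some nonzero vector, and then so is the four-form $A\circ A$. Thus in four space-time dimensions the criterion is just natural reductivity with $Dh=0$.

\medskip
Compatibility of the two brackets was not assumed, but it follows. So does the mirror condition, which was considered in \cite{Ger} for constant metrics.

\head{Proposition 2.} {\it The brackets $P_T$ and $P_{\rm can}$ are compatible, and $P_T\,\delta H_1=P_{\rm can}\,\delta H_2$.}

\step{Proof.} By (\ref{prim}) and (\ref{kill}),
\[
P_T\,\delta H_1=(x',\,[x',v]_T+D_\sigma v)=(x',\nabla_\sigma v)=P_{\rm can}\,\delta H_2 .
\]
For compatibility we compute the part of $J(P_T+P_{\rm can})$ that is bilinear in the two operators. We have
\begin{align*}
\alpha_1\cdot P_{\rm can}\alpha_2&=\la a_1,\xi_2\ra-\la a_2,\xi_1\ra+2h(x',\xi_1,\xi_2),\\
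\la\xi_1,\Omega\xi_2\ra&=\la\xi_1,\nabla_\sigma\xi_2\ra+T(x',\xi_1,\xi_2)-2h(v,\xi_1,\xi_2).
\end{align*}
By (\ref{mixed}) with $\Pi=P_{\rm can}$, the tail contributes
\begin{equation}\label{c1}
-2\cyc h(a_3,\xi_1,\xi_2)-2(T\circ h)(v,\xi_1,\xi_2,\xi_3).
\end{equation}
In the coordinates $(x^a,g_{ab}v^b)$ the coefficients of $P_{\rm can}$ do not involve $v$. So the only other contribution is the cyclic sum of the derivatives of $\la\xi_1,\Omega\xi_2\ra$ along $P_{\rm can}\alpha_3$.

For the first two terms of $\la\xi_1,\Omega\xi_2\ra$ this sum is an exterior derivative on the space of curves. The first term is Mokhov's form \cite{Mok}. It is the differential of the one-form $-\frac12\int\la x',\xi\ra$, so it contributes zero. The second term contributes $-dT(x',\xi_1,\xi_2,\xi_3)$, which equals $4(T\circ T)(x',\xi_1,\xi_2,\xi_3)$ by (\ref{dA}). The third term contributes
\begin{equation}\label{c2}
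-2\cyc\Big\{(\nabla_{\xi_3}h)(v,\xi_1,\xi_2)-h\big(a_3+2[x',\xi_3]_h,\,\xi_1,\xi_2\big)\Big\}.
\end{equation}
Since $dh=0$, we have
\[
\cyc(\nabla_{\xi_3}h)(v,\xi_1,\xi_2)=(\nabla_vh)(\xi_1,\xi_2,\xi_3)=-(T\circ h)(v,\xi_1,\xi_2,\xi_3).
\]
So (\ref{c1}) and (\ref{c2}) add up to $4(h\circ h)(x',\xi_1,\xi_2,\xi_3)$. The total is $4(T\circ T+h\circ h)(x',\xi_1,\xi_2,\xi_3)=0$. \hfill$\square$

\medskip
The criterion also yields a Lax pair. We keep the brackets involving $\mathfrak k$ in (\ref{nom}) and replace the last one by
\begin{equation}\label{pencil}
[X,Y]_\mu=[X,Y]_{T+h}+\mu[X,Y]_{T-h}-\mu\,r(X,Y).
\end{equation}
The use of a pencil of Lie brackets for equations of chiral type is due to Golubchik and Sokolov \cite{GS}, whose setting corresponds to $\mathfrak k=0$. Choose a frame in which $g$, $T$, $h$ and $r$ have constant components and the connection form $\Lambda$ of $D$ takes values in its holonomy algebra $\mathfrak k$. Put $\partial_\pm=\partial_\tau\pm\partial_\sigma$.

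\head{Proposition 3.} {\it Under condition {\rm(ii)}, formula (\ref{pencil}) defines a Lie algebra $\mathfrak g_\mu$ for every $\mu$. For $\mu\ne0,1$ the string equations are equivalent to the flatness of the $\mathfrak g_\mu$-valued connection}
\[
\partial_++\Lambda(\partial_+x)+\partial_+x,\qquad\partial_-+\Lambda(\partial_-x)+\mu^{-1}\partial_-x .
\]

\step{Proof.} The Jacobi identities involving $\mathfrak k$ hold because $\mathfrak k$ annihilates $T$, $h$ and $r$. Consider three elements of $\mathfrak m$. The $\mathfrak m$-component of the Jacobi expression is quadratic in $\mu$. Its coefficients at $\mu^0$ and $\mu^2$ vanish because $T\pm h$ define Lie brackets. Its value at $\mu=1$ vanishes by (\ref{nom}). So it is zero.

The $\mathfrak k$-component is $-\mu\cyc r([X,Y]_A,Z)$, where $A=T+h+\mu(T-h)$. By pair symmetry, its matrix elements are proportional to $\cyc A(X,Y,\kappa Z)$ with $\kappa\in\mathfrak k$. They vanish because $\mathfrak k$ annihilates $A$.

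Now put $X=\partial_+x$ and $Y=\partial_-x$. The curvature of the connection is
\[
r(X,Y)+\mu^{-1}D_+Y-D_-X+\mu^{-1}[X,Y]_\mu=(\mu^{-1}-1)\big(\nabla_+Y+[X,Y]_h\big).
\]
The last factor equals $\nabla_\tau\dot x-\nabla_\sigma x'-2[\dot x,x']_h$. \hfill$\square$

\medskip
Thus the condition of \cite{Ger} is sufficient for a Lax representation. We do not claim that it is necessary for one.

\head{Example 1.} Every symmetric space with $h=0$ satisfies (ii) with $T=0$. Realize the space of constant curvature $k\ne0$ as the quadric $z\cdot z=1/k$ in a flat space with metric $G_{AB}$. The $K_i$ are the rotations, and (\ref{xx}) becomes
\[
\{z^A(\sigma),z^B(\sigma')\}_2=k\Big[\big(z(\sigma)\cdot z(\sigma')\big)G^{AB}-z^B(\sigma)z^A(\sigma')\Big]\nu(\sigma'-\sigma).
\]
This replaces the bracket $[\eta_{ab}-kx_a(\sigma)x_b(\sigma')]\nu(\sigma'-\sigma)$ of \cite[Proposition 3]{Ger}. The tail of that bracket contains the field $x^a\partial_a$, which is not a Killing field. By Proposition 1, no dual PB of the class (\ref{wnl}) has that bracket of coordinates.

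\head{Example 2.} In the vielbein ansatz of \cite[Proposition 2]{Ger}, the fields in (\ref{xx}) form an orthonormal frame. By Proposition 1 they must span a Lie algebra with an invariant metric. So the space is locally a Lie group with a bi-invariant metric. Conversely, on such a group $T$ is proportional to the structure constants, and $h$ may be any constant multiple of $T$. This is the principal chiral model with an arbitrary Wess--Zumino term. For $h=0$, the bracket induced by (\ref{PT}) on the currents is the second structure of \cite{BCD}.

\head{Example 3.} Take the $T^{1,1}$ metrics
\[
ds^2=\sum_{m=1,2}\lambda_m^2(d\theta_m^2+\sin^2\theta_m\,d\phi_m^2)+\lambda^2e^2,\qquad e=d\psi+\cos\theta_1\,d\phi_1+\cos\theta_2\,d\phi_2 ,
\]
and put $\varpi_m=\sin\theta_m\,d\theta_m\wedge d\phi_m$. They are naturally reductive with $T=\frac12\lambda^2e\wedge(\varpi_1+\varpi_2)$. The closed form $h=\frac12b\,e\wedge(\varpi_1-\varpi_2)$ is $D$-parallel for every constant $b$. A form $e\wedge(c_1\varpi_1+c_2\varpi_2)$ defines a Lie bracket exactly when $c_1c_2=0$. So this $T$ satisfies (ii) precisely for $b=\pm\lambda^2$. This is the $B$-field for which a Lax pair was found in \cite{ABL}, and (\ref{PT}) is a second Hamiltonian structure of that model.

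\section{Pure gravity backgrounds ($B=0$)}

This is the case studied in \cite{Ger}. Here the criterion can be turned into a list of metrics. The geometry is close to known work: the Riemannian case of $T\circ T=0$ is treated in \cite{AFF}, and Lorentzian connections with parallel skew torsion are described in \cite{EG}. We give a direct argument for the statement we need.

\head{Proposition 4.} {\it Let $B=0$, and let the metric be Riemannian or Lorentzian. A weakly nonlocal dual PB exists if and only if the metric is locally a product of factors of the following kinds:

{\rm(a)} symmetric spaces;

{\rm(b)} three-dimensional naturally reductive spaces;

{\rm(c)} the waves
\begin{equation}\label{wave}
ds^2=2dx^+(dx^-+\chi)+\la Q(x^+)y,y\ra(dx^+)^2+dy^2+ds_N^2,\qquad Q(x^+)=e^{-x^+\Phi}Q_0\,e^{x^+\Phi}.
\end{equation}
In {\rm(c)}, $y\in\mathbb R^m$ with $m\ge0$, $Q_0$ is a constant symmetric matrix, and $N$ is a point or a Riemannian symmetric space without flat factor. The one-form $\chi$ on $\mathbb R^m\times N$ has a parallel differential $\omega=d\chi=\la\Phi\,\cdot,\cdot\ra$.}

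\step{Proof.} Condition (ii) passes to products, with the structure forms added. It holds in case (a) with $T=0$, and in case (b) by Remark 2.

In case (c), $\Phi$ preserves the splitting $\mathbb R^m\oplus TN$, since $N$ has no parallel vectors. On $N$ it is a combination of the complex structures of the Hermitian factors, so it annihilates the curvature $R_N$. Take an orthonormal coframe $e^a$ of $\mathbb R^m\times N$, equal to $dy^a$ on $\mathbb R^m$, with Levi-Civita form $\Gamma$. Put
\[
e^+=dx^+,\qquad e^-=dx^-+\chi+\tfrac12\la Qy,y\ra e^+,\qquad\beta=-Qy\,e^+ .
\]
Define a metric connection on the frame components of a vector $Z$ by
\[
DZ^+=dZ^+,\qquad DZ^a=dZ^a+(\Gamma+e^+\Phi)^a{}_bZ^b+\beta^aZ^+,\qquad DZ^-=dZ^--\beta_aZ^a .
\]
Its torsion has the components $0$, $e^+\wedge(\Phi e)^a$ and $\omega$. So $D$ has the form (\ref{D}) with $T=-\frac12e^+\wedge\omega$. This form is $D$-parallel. It satisfies $T\circ T=0$ because the vector dual to $e^+$ is null and annihilates $\omega$.

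The curvature $r$ of $D$ is the sum of $R_N$ and the plane wave curvature $d\beta=-Q\,dy\wedge e^+$. The null rotations $\beta$ preserve both summands. Hence $Dr=0$ reduces to $dQ/dx^++[\Phi,Q]=0$, which holds. The formula for $r$ in Step 5 then gives $DR=0$, so (ii) holds.

Conversely, assume (ii). Then $T\circ T=0$, and $\nabla T=0$ by (\ref{dA}). The tangent space with the product $[\,,]_T$ is a Lie algebra with an invariant Euclidean or Lorentzian metric. By Medina's classification \cite{Med}, it is an orthogonal sum of simple ideals, each compact or $\mathfrak{sl}(2,\mathbb R)$, and one solvable ideal. The solvable ideal is either abelian or the sum of an oscillator algebra and an abelian algebra. In the second case its three-form is $-\frac12e^+\wedge\omega$, where $e^+$ is dual to a null vector $\ell$ and $\omega\ne0$ is a two-form on $\ell^\perp/\mathbb R\ell$.

The holonomy algebra of $\nabla$ acts by skew derivations, so it preserves each of these ideals. By the de Rham--Wu theorem the metric and $T$ split locally, and each factor satisfies (ii). We examine the factors in turn.

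On an abelian factor $T=0$, so $\nabla R=0$. A simple factor of dimension three is of kind (b).

For a compact simple factor of rank at least two we use the theorem of Simons \cite{Sim}: if a compact connected orthogonal group acts irreducibly and is not transitive on the unit sphere, then it preserves every algebraic curvature tensor with values in its Lie algebra. The adjoint group satisfies these hypotheses, and $R$ takes values in the derivations, which are inner. So every $T_X$ annihilates $R$. Hence $\nabla R=DR=0$, and the factor is symmetric.

In the remaining case, $T\circ T=0$ removes the torsion term from the first Bianchi identity for $r$. Since $\mathfrak k$ annihilates $r$, the tensor $r$ at $o$ is the curvature of a Lorentzian symmetric space with holonomy algebra $\mathfrak k$. This algebra annihilates $e^+\wedge\omega$. So it preserves the line $\mathbb R\ell$, which is the intersection of the centre and the derived algebra of $[\,,]_T$. It acts on the Euclidean space $\ell^\perp/\mathbb R\ell$ by skew operators, which cannot rescale $\omega$. Therefore it annihilates both $\ell$ and $\omega$.

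By Cahen and Wallach \cite{CW}, a Lorentzian symmetric space with a parallel null vector is locally of the form (\ref{wave}) with $\chi=0$ and $\Phi=0$, the null vector being dual to $dx^+$. This determines $Q_0$ and $N$. The $\mathfrak k$-invariant form $\omega$ extends to a parallel form on $\mathbb R^m\times N$. The metric (\ref{wave}) with these data has, at a point with $x^+=0$, the same $g$, $T$ and $r$ as our factor. A metric connection with parallel torsion and curvature is determined locally by these values \cite[Ch.~VI]{KN}. So the factor is of kind (c). \hfill$\square$

\head{Example 4.} When $N$ is a point, (\ref{wave}) gives the regular homogeneous plane waves of \cite{BO}. For $Q_0=-1$ and $\Phi=0$ the metric in Rosen coordinates is
\[
ds^2=2dx^+dx^-+\cos^2(x^+)\,dz^idz^i .
\]
It belongs to the time-dependent family of \cite[Example 2]{Ger}, where the ansatz used allowed only constant metrics. With the bracket (\ref{PT}), curved members of this family are bi-Hamiltonian as well.

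\section{Constant backgrounds}

Let $g_{ab}$ and $B_{ab}$ be constant. Then $h=0$ and $R=0$, and (ii) says that $T$ is constant and obeys the Jacobi identity. So the dual PB of degree zero are in one-to-one correspondence with the Lie algebra structures on $\mathbb R^n$ for which $g$ is invariant.

Killing fields are now affine functions of $x$. Equations (\ref{kill}) and (\ref{FF}) determine the tail, and we obtain
\begin{align*}
\{x^a(\sigma),x^b(\sigma')\}_2&=\big[g^{ab}+T^{ab}{}_c\big(x^c(\sigma)-x^c(\sigma')\big)\big]\nu(\sigma'-\sigma),\\
\{x^a(\sigma),v^b(\sigma')\}_2&=-T^{ab}{}_c\,v^c(\sigma')\,\nu(\sigma'-\sigma),\\
\{v^a(\sigma),v^b(\sigma')\}_2&=\big(g^{ab}\partial_\sigma+T^{ab}{}_c\,x'^c\big)\delta(\sigma-\sigma').
\end{align*}
The dual bracket of \cite{Ger} for constant fields is the abelian member $T=0$. For $T\ne0$ the currents $v\pm x'$ of the free string generate two commuting affine Lie algebras. Thus Lie algebras do solve the nonlocal Jacobi identity, as \cite{Ger} suggested. They enter through the structure form and the Killing fields, and the coordinates remain ordinary functions.

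\begin{thebibliography}{99}
\bibitem{Mag} F. Magri, J. Math. Phys. {\bf 19} (1978) 1156.
\bibitem{Ger} V. D. Gershun, \emph{Integrable string and hydrodynamical type models and nonlocal brackets}, arXiv preprint (November 2004); see also nlin/0403055.
\bibitem{Mok} O. I. Mokhov, \emph{Symplectic and Poisson geometry on loop spaces of manifolds and nonlinear equations}, hep-th/9503076.
\bibitem{Mes} A. G. Meshkov, Phys. Lett. A {\bf 170} (1992) 405.
\bibitem{BCD} J. C. Brunelli, A. Constandache and A. Das, \emph{A Lax equation for the non-linear sigma model}, hep-th/0208172.
\bibitem{Mik} A. Mikhailov, \emph{A nonlocal Poisson bracket of the sine-Gordon model}, hep-th/0511069; \emph{Bihamiltonian structure of the classical superstring in $AdS_5\times S^5$}, hep-th/0609108.
\bibitem{EF} H. Eichenherr and M. Forger, Nucl. Phys. B {\bf 155} (1979) 381.
\bibitem{Wul} L. Wulff, \emph{On integrability of strings on symmetric spaces}, arXiv:1505.03525.
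\bibitem{Che} I. V. Cherednik, Theor. Math. Phys. {\bf 47} (1981) 422; I. Kawaguchi and K. Yoshida, JHEP {\bf 11} (2010) 032.
\bibitem{ABL} G. Arutyunov, C. Bassi and S. Lacroix, \emph{New integrable coset sigma models}, arXiv:2010.05573.
\bibitem{Moh} N. Mohammedi, \emph{On the geometry of classically integrable two-dimensional non-linear sigma models}, arXiv:0806.0550.
\bibitem{MF} O. I. Mokhov and E. V. Ferapontov, Russian Math. Surveys {\bf 45}:3 (1990) 218.
\bibitem{Fer} E. V. Ferapontov, Funct. Anal. Appl. {\bf 25} (1991) 195; Theor. Math. Phys. {\bf 91} (1992) 642.
\bibitem{MN} A. Ya. Maltsev and S. P. Novikov, Physica D {\bf 156} (2001) 53.
\bibitem{DSK} A. De Sole and V. G. Kac, Jpn. J. Math. {\bf 8} (2013) 233.
\bibitem{CLV} M. Casati, P. Lorenzoni and R. Vitolo, \emph{Three computational approaches to weakly nonlocal Poisson brackets}, arXiv:1903.08204.
\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, vols. I and II, Interscience, 1963 and 1969.
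\bibitem{Kos} B. Kostant, Proc. Natl. Acad. Sci. USA {\bf 42} (1956) 354.
\bibitem{Fad} L. D. Faddeev, Commun. Math. Phys. {\bf 132} (1990) 131.
\bibitem{GS} I. Z. Golubchik and V. V. Sokolov, Funct. Anal. Appl. {\bf 36} (2002) 172.
\bibitem{AFF} I. Agricola, A. C. Ferreira and T. Friedrich, \emph{The classification of naturally reductive homogeneous spaces in dimensions $n\le6$}, arXiv:1407.4936.
\bibitem{EG} I. Ernst and A. S. Galaev, \emph{On Lorentzian connections with parallel skew torsion}, arXiv:2202.05616.
\bibitem{Med} A. Medina, T\^ohoku Math. J. {\bf 37} (1985) 405.
\bibitem{Sim} J. Simons, Ann. of Math. {\bf 76} (1962) 213.
\bibitem{CW} M. Cahen and N. Wallach, Bull. Amer. Math. Soc. {\bf 76} (1970) 585.
\bibitem{BO} M. Blau and M. O'Loughlin, Nucl. Phys. B {\bf 654} (2003) 135.
\end{thebibliography}

\end{document}
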